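\documentclass[aps,pra,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vl}{\bm{\ell}}
\newcommand{\eF}{\epsilon_F}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Goldstino in supersymmetric Bose-Fermi mixtures at arbitrary interaction strength and low fermion concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dispersion relation and the width of the Goldstino in a three-dimensional supersymmetric Bose-Fermi mixture with a Bose-Einstein condensate, without expanding in the interaction strength. The small parameter is the fermion concentration $x$. Supersymmetry and Galilean invariance fix the leading interaction among the fermions: it couples their transverse currents, with a strength set by the mass density alone. At zero temperature the Goldstino energy is then $\alpha p^2/2m$, with $\alpha=m/m^*-4x/3+\beta x^{5/3}+(7/18-i\pi/4)(m^*/m)x^2+\cdots$, where $m^*$ is the effective mass of a single fermion in the Bose liquid. In a dilute gas, $\beta$ reduces to the value given by the random phase approximation. The coefficient $-4/3$ replaces the value $-2$ of that approximation, which also misses the damping. We obtain the energy shift and the width in closed form throughout the Fermi sea, and relate the weight of the Goldstino in the fermion spectrum to the condensate fraction.
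\end{abstract}

\maketitle

\section{Introduction}

Mixtures of bosonic and fermionic isotopes can be cooled deep into the degenerate regime, and in several of them the interactions can be adjusted~\cite{Ferrier}. When the two species have the same mass and the same interactions, turning a fermion into a boson is a symmetry of the Hamiltonian. A state of finite density breaks this supersymmetry, and the result is a collective mode with fermionic quantum numbers, the Goldstino~\cite{YuYang,Shi,BHS15}.

Blaizot, Hidaka and Satow~\cite{BHS} studied this mode in three dimensions, with the bosons in a Bose-Einstein condensate (BEC). Working at weak coupling in an extension of the random phase approximation (RPA), they found an undamped pole with dispersion $\alpha p^2/2m$, where
\begin{equation}
\alpha_{\rm RPA}=1-2x+\frac45\,x\,\frac{\eF}{U\rho}.
\label{RPA}
\end{equation}
Here $U$ is the contact coupling, $\rho$ the total density, $x=\rho_f/\rho$ the fermion concentration, and $\eF=k_F^2/2m$ with $\rho_f=k_F^3/6\pi^2$. They also found that this pole carries a fraction $1-x$ of the fermion spectral weight, which makes it accessible to photoemission. They left open the corrections at stronger coupling, the role of phonons there, and the damping.

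Other work has addressed the relaxation and the gap caused by explicit breaking of the symmetry~\cite{LaiYang,BG,THS}, tunneling signatures~\cite{Zhang}, and finite temperature~\cite{Gazzillo}. The gap formula of Ref.~\cite{THS} holds at any coupling, but concerns zero momentum. The published calculations of $\alpha$ at finite fermion density that we know of rely on mean-field theory or the RPA.

In this paper we remove the restriction to weak coupling, and expand in $x$ instead. Our main result is
\begin{equation}
\alpha=\frac{m}{m^*}-\frac43\,x+\frac45\,x\,\frac{\eF}{W}
+\left(\frac{7}{18}-\frac{i\pi}{4}\right)\frac{m^*}{m}\,x^2+O(x^{7/3}\ln x).
\label{main}
\end{equation}
The effective mass $m^*$ of a single fermion and the energy $W$, given in Eq.~(\ref{W}), are independent of $x$. All the dependence on the interaction is contained in these two constants. In a dilute gas $m^*\to m$ and $W\to U\rho$, so that the singular term of Eq.~(\ref{RPA}) is recovered. The term $-2x$ is not recovered, however weak the coupling, and a Bogoliubov calculation confirms the value $-4x/3$.

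The method combines several known ingredients. Expanding in the concentration around a strongly interacting superfluid goes back to the theory of helium mixtures~\cite{BBP}, and is similar in spirit to Dyson's treatment of spin waves~\cite{Dyson}. We use the Galilean invariant Lagrangian of a superfluid~\cite{GWW,SonWingate}. The closest constructions are those of Bradlyn and Gromov~\cite{BG}, who wrote a Lagrangian for the Goldstino alone with mean-field coefficients ($\alpha=1-2x$), and of Lamacraft~\cite{Lamacraft}, who showed in Gross-Pitaevskii theory that spin textures drive an incompressible flow through their Berry connection. What is new here is that the analogous coupling fixes the interaction of the fermions at any strength of the microscopic forces, together with the spectrum that follows from it. The derivation is a systematic low-energy expansion under the assumptions listed in Sec.~\ref{model}, not a mathematically rigorous construction.

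Section~\ref{model} defines the model, and Sec.~\ref{eft} builds the effective theory. In Sec.~\ref{calc} we compute the energy and the width of the Goldstino and compare with the dilute gas. Section~\ref{pheno} draws the consequences for the fermion spectrum and momentum distribution, and Sec.~\ref{concl} concludes. Phonon loops are estimated in the Appendix. We set $\hbar=1$, work at zero temperature, and write $\int_\vk=\int d^3k/(2\pi)^3$.

\section{The model and its Goldstino}
\label{model}

We consider bosons $b$ and spin-polarized fermions $f$ with the Hamiltonian
\begin{equation}
H=\int d^3r\,\frac{\nabla b^\dagger\!\cdot\!\nabla b+\nabla f^\dagger\!\cdot\!\nabla f}{2m}
+\frac12\int d^3r\,d^3r'\,V(\vr-\vr')\,{:}\,n(\vr)n(\vr')\,{:}\,,
\end{equation}
where $n=b^\dagger b+f^\dagger f$. The potential is isotropic and short ranged, and its strength is arbitrary. The model of Ref.~\cite{BHS} is the case $V=U\delta(\vr)$, with $U=4\pi a/m$ and $a$ the scattering length.

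The supercharge $Q=\int d^3r\,q$, with $q=fb^\dagger$, commutes with $H$ and obeys $\{Q,Q^\dagger\}=N_b+N_f$. For $H_G=H-\mu_bN_b-\mu_fN_f$ one has $[H_G,Q]=\Delta\mu\,Q$, with $\Delta\mu=\mu_f-\mu_b$. The Goldstino propagator is
\begin{equation}
G(\omega,\vp)=i\int_0^\infty dt\int d^3r\,e^{i\omega t-i\vp\cdot\vr}\,\langle\{q(t,\vr),q^\dagger(0)\}\rangle .
\end{equation}
The fermion propagator $S$ is defined in the same way with $q$ replaced by $f$, and $\sigma_S=2\,{\rm Im}\,S$. In terms of $\bar\omega=\omega+\Delta\mu$, the algebra gives $G(\omega,\mathbf 0)=-\rho/\bar\omega$ exactly~\cite{BHS15}. At finite momentum we write the position of the pole as
\begin{equation}
\bar\omega=E(p)-\frac i2\,\Gamma(p)\;\simeq\;\alpha\,\frac{p^2}{2m}\qquad(p\to0).
\end{equation}

We vary $x$ at fixed $\rho$ and fixed $V$, and make three assumptions about the system at $x=0$.
\begin{enumerate}
\item It is a homogeneous Bose superfluid, with a finite sound velocity $c$.
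\item Replacing one boson by a fermion of momentum $p$ costs an energy $E_0(p)=p^2/2m^*+O(p^4)$, with $m^*$ finite and positive. (Supersymmetry ensures that $E_0(0)=0$.)
\item This fermion and the phonon are the only gapless modes, and their interactions admit a derivative expansion. This excludes, for instance, a fine-tuned resonance between two fermions at zero energy.
\end{enumerate}
None of them requires the Bose liquid to be dilute or the condensate fraction to be close to one.

\section{Effective theory in the BEC phase}
\label{eft}

\subsection{Symmetries and Lagrangian}

The action of the symmetries is most simply read from the parametrization
\begin{equation}
b=\sqrt n\,e^{i\theta}\left(1-\tfrac12\bar\chi\chi\right),\qquad f=\sqrt n\,e^{i\theta}\chi ,
\label{param}
\end{equation}
where $\chi$ is a Grassmann field. The total density is $n$, and $q=n\chi$. The Goldstino is therefore the pole of the $\chi$ propagator. We evolve the fields with $H$, so that the frequency carried by $\chi$ is $\bar\omega$.

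The supersymmetry transformation $\delta b=-\bar\eta f$, $\delta f=\eta b$ leaves $n$ unchanged and acts as
\begin{equation}
\delta\chi=\eta,\qquad \delta\theta=\frac i2(\bar\eta\chi-\bar\chi\eta).
\end{equation}
It follows that $\partial_\mu\chi$ and $\partial_\mu\theta+A_\mu$ are invariant, where
\begin{equation}
A_\mu=-\frac i2\left(\bar\chi\,\partial_\mu\chi-\partial_\mu\bar\chi\,\chi\right).
\end{equation}
Under a boost of velocity $\vv_0$, the fields $n$ and $\chi$ are scalars, while $\theta$ acquires the term $m\vv_0\cdot\vr-mv_0^2t/2$. Define
\begin{equation}
\vv=\frac{\nabla\theta+\vA}{m},\qquad X=-\partial_t\theta-A_0-\frac m2\vv^2 .
\end{equation}
Then $\vv\to\vv+\vv_0$ and $X$ is a scalar. The invariant building blocks are $n$, $X$, $\partial_iv_j$, $\nabla\chi$, $D_t\chi=(\partial_t+\vv\cdot\nabla)\chi$ and their covariant derivatives. In the effective theory the fields describe long wavelengths only, and these transformation laws are all that we retain from Eq.~(\ref{param}).

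The relevant momenta are of order $k\sim k_F$ and the frequencies of order $k^2/m^*$. We thus count $\nabla\sim\vv\sim k$ and $\partial_t\sim k^2$. The density fluctuation $\delta n=n-\rho$ will turn out to be of order $k^2$. The most general Lagrangian, invariant also under rotations, parity, time reversal and the phase rotation of $\chi$, is
\begin{equation}
\cL=nX-e(n)-\frac{n}{2m^*(n)}\nabla\bar\chi\cdot\nabla\chi+\cL_4+O(k^6).
\label{L}
\end{equation}
Here $e(n)$ is the energy density of the pure Bose liquid, with $e''(\rho)=mc^2/\rho$. Eliminating $n$ from the first two terms gives the pressure as a function of $X$, which is the usual superfluid Lagrangian~\cite{GWW,SonWingate}.

The essential point is that $\vv^2$ and $A_0$ appear only through $X$. A separate term of either kind would change under a boost by an amount proportional to $\vv_0\cdot\vA$, which is not a total derivative. The coefficient of $\vv^2$ is thus $-mn/2$ at any coupling.

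Let us list the remaining terms of order $k^4$. Those containing $D_t\chi$ or further powers of $X-e'(n)$ are removed by the lowest-order equations of motion. The gradient of $n$ first enters at order $k^6$. The operators $\delta n\,\nabla\cdot\vv$ and $(\partial_iv_j+\partial_jv_i)\partial_i\bar\chi\partial_j\chi$ are odd under time reversal. Up to total derivatives, this leaves $\nabla^2\bar\chi\nabla^2\chi$ and
\begin{equation}
(\nabla\cdot\vv)^2,\quad(\nabla\times\vv)^2,\quad
(\nabla\times\vv)\cdot(\nabla\bar\chi\times\nabla\chi),\quad
(\nabla\bar\chi\times\nabla\chi)^2,\quad(\nabla\bar\chi\cdot\nabla\chi)^2 .
\end{equation}
The first is negligible, because the continuity equation gives $\nabla\cdot\vv=O(k^4)$. The last two are equal, because $\chi$ anticommutes. Finally $m\nabla\times\vv=\nabla\times\vA=-i\nabla\bar\chi\times\nabla\chi$. A single quartic operator remains:
\begin{equation}
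\cL_4=-\rho\,\zeta\,\nabla^2\bar\chi\nabla^2\chi-\frac{\rho\lambda}{2m}(\nabla\times\vA)^2 .
\end{equation}
The constant $\zeta$ is the coefficient of $p^4$ in $E_0(p)$. The constant $\lambda$ is a further property of the Bose liquid, with the dimension of a length squared.

\subsection{Interaction among the fermions}

Since the fermions are much slower than sound, the density and the phase follow them adiabatically. We put $\theta=-e'(\rho)t-\nabla^{-2}\nabla\cdot\vA+\varphi$, so that $m\vv=\vA_T+\nabla\varphi$, with $\vA_T$ the transverse part of $\vA$. The continuity equation gives $\nabla^2\varphi=O(k^4)$, and the terms containing $\varphi$ are then of order $k^6$. Up to constants and total derivatives,
\begin{equation}
\cL=-\rho A_0-\frac{\rho}{2m^*}\nabla\bar\chi\cdot\nabla\chi-\frac{\rho}{2m}\vA_T^2+\cL_4
-\delta n\left(\Phi+\frac{\vA_T^2}{2m}\right)-\frac{mc^2}{2\rho}\delta n^2+O(k^6),
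\end{equation}
where
\begin{equation}
\Phi=A_0-\nabla^{-2}\partial_t\nabla\cdot\vA+\frac{\kappa}{2}\nabla\bar\chi\cdot\nabla\chi,\qquad
\kappa=\frac{d}{d\rho}\frac{\rho}{m^*}.
\label{Phi}
\end{equation}
We now eliminate $\delta n$, which is indeed of order $k^2$. This produces the term
\begin{equation}
\cL_\Phi=\frac{\rho}{2mc^2}\left(\Phi+\frac{\vA_T^2}{2m}\right)^2 ,
\end{equation}
of order $k^4$. The uniform component of the bracket is omitted, because $\rho$ is fixed.

Introduce the canonical field $\psi=\sqrt\rho\,\chi$ and its momentum density $\vj=\rho\vA$. At order $k^2$ the theory reduces to
\begin{equation}
H_{\rm eff}=\int d^3r\left[\frac{\nabla\psi^\dagger\cdot\nabla\psi}{2m^*}+\frac{{:}\,\vj_T^2\,{:}}{2m\rho}\right].
\label{Heff}
\end{equation}
The interaction is the kinetic energy of the incompressible flow that accompanies the fermions. It has no free parameter, and there is no three-body term at this order. For the process $\vp+\vk_3\to\vk_1+\vk_2$, the antisymmetrized matrix element is
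\begin{equation}
T=\frac{1}{m\rho}\,\vp\cdot\left[P(\vl_1)-P(\vl_2)\right]\vk_3,\qquad
\vl_i=\vk_i-\vp,\qquad P_{ij}(\vl)=\delta_{ij}-\frac{\ell_i\ell_j}{\ell^2}.
\label{T}
\end{equation}
It vanishes at $\vp=\mathbf 0$, as the shift symmetry of $\chi$ requires.

\subsection{Power counting}

We use dimensional regularization, which respects the symmetries and makes scaleless integrals vanish, as is customary for dilute fermions~\cite{HF}. Consider a self-energy diagram with $L$ loops and $N_v$ vertices, of orders $k^{d_v}$. Each loop gives a factor $k^5$, and each of the $L+N_v-1$ propagators a factor $k^{-2}$. Hence
\begin{equation}
\Sigma\sim k^{2+\nu},\qquad \nu=3L+\sum_v(d_v-2),
\label{count}
\end{equation}
and the diagram contributes to $\alpha$ at order $k_F^\nu\propto x^{\nu/3}$.

Through order $x^2$ we therefore need one loop with a vertex of order $k^2$ or $k^4$, and two loops with the vertex (\ref{T}). Direct (Hartree) terms vanish, since $\langle\vj\rangle=0$ and $\delta n$ has no uniform part. Static insertions on the internal line of the exchange diagram do not change the occupation numbers $n_\vk=\Theta(k_F-k)$, and drop out as well. Loops in which the phonon propagates are shown in the Appendix to start at order $k_F^7\ln k_F$.

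\section{Explicit calculation at low concentration}
\label{calc}

\subsection{One loop}

The exchange diagram involves the transition $\vp\to\vk$, with transfer $\vl=\vk-\vp$. It is useful to define
\begin{equation}
w=\vp\cdot P(\vl)\,\vp=\frac{|\vp\times\vk|^2}{\ell^2},\qquad\text{for which}\qquad
\frac{(p^2-k^2)^2}{\ell^2}=\ell^2+4\,\vp\cdot\vk-4w .
\label{w}
\end{equation}
On shell, the three terms of Eq.~(\ref{Phi}) give the matrix element
\begin{equation}
\rho\,\Phi_{\vk\vp}=-\frac{p^2+k^2}{4m^*}+\frac{(p^2-k^2)^2}{4m^*\ell^2}+\frac\kappa2\,\vp\cdot\vk
=\frac g2\,\vp\cdot\vk-\frac{w}{m^*},\qquad g=\frac1{m^*}+\kappa .
\end{equation}
Adding the contributions of Eq.~(\ref{Heff}), $\cL_4$ and $\cL_\Phi$, we obtain
\begin{equation}
\Sigma_1(p)=\int_\vk n_\vk\left[-\frac{w}{m\rho}\,(1+\lambda\ell^2)
+\frac{1}{mc^2\rho}\left(\frac g2\,\vp\cdot\vk-\frac w{m^*}\right)^2\right].
\label{S1}
\end{equation}

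For $p\to0$, the angular averages of $w$, $w\ell^2$ and $(\vp\cdot\vk)^2$ are $2p^2/3$, $2p^2k^2/3$ and $p^2k^2/3$. The average of $k^2$ over the Fermi sea is $3k_F^2/5$. Thus
\begin{equation}
\Sigma_1\simeq\frac{p^2}{2m}\left(-\frac43\,x+\frac45\,x\,\frac{\eF}{W}\right),\qquad
\frac1W=\frac{m}{4c^2}\left[\frac1\rho\frac{d}{d\rho}\frac{\rho^2}{m^*}\right]^2-2m\lambda .
\label{W}
\end{equation}
These are the second and third terms of Eq.~(\ref{main}).

The leading term of Eq.~(\ref{S1}) can be evaluated for any $p$. The angular average of $w$ is
\begin{equation}
\langle w\rangle=\frac{p^2+k^2}{4}-\frac{(p^2-k^2)^2}{8pk}\ln\left|\frac{p+k}{p-k}\right| .
\end{equation}
Integrating the logarithm by parts over $k$, we find, for $p$ of order $k_F$,
\begin{align}
E(p)&=E_0(p)-\frac{xk_F^2}{m}\,\mathcal F\!\left(\frac{p}{k_F}\right)+O(k_F^7),\label{E}\\
\mathcal F(y)&=\frac18+\frac{y^2}{3}-\frac{y^4}{8}-\frac{(1-y^2)^3}{16y}\ln\left|\frac{1+y}{1-y}\right| .
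\end{align}
One has $\mathcal F\simeq2y^2/3$ at small $y$, and $\mathcal F(1)=1/3$. The shift of the whole band is independent of the interaction.

\subsection{Two loops}

The remaining diagram is the usual second-order self-energy of a Fermi gas~\cite{Galitskii}. With $\vk_3=\vp+\vl_1+\vl_2$, its energy denominator on shell is $(p^2+k_3^2-k_1^2-k_2^2)/2m^*=\vl_1\cdot\vl_2/m^*$. Therefore
\begin{equation}
\Sigma_2(p)=\frac{m^*}{2}\int_{\vk_1}\int_{\vk_2}\frac{T^2\,\mathcal N}{\vl_1\cdot\vl_2+i0},\qquad
\mathcal N=n_1n_2(1-n_3)+(1-n_1)(1-n_2)n_3 ,
\label{S2}
\end{equation}
where $n_i=n_{\vk_i}$.

\subsubsection{Width, for any $p<k_F$}

The width $\Gamma=-2\,{\rm Im}\,\Sigma_2$ comes from $\vl_1\perp\vl_2$. Define
\begin{equation}
p_i=\vp\cdot\hat{\vl}_i,\qquad s_i=p_i+\ell_i,\qquad u_i=k_i^2-p^2=s_i^2-p_i^2,\qquad \Delta=k_F^2-p^2 .
\end{equation}
Then $k_3^2-p^2=u_1+u_2$, and Eq.~(\ref{T}) becomes
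\begin{equation}
T=\frac{p_2s_2-p_1s_1}{m\rho}.
\label{Ton}
\end{equation}
For $\Delta>0$ only the first term of $\mathcal N$ survives: the hole decays into two holes and a particle. The allowed region is the triangle $u_1,u_2<\Delta<u_1+u_2$. In it $u_i>0$, and the condition $\ell_i>0$ selects $s_i=+(u_i+p_i^2)^{1/2}$. Since $\ell_i\,d\ell_i=\frac12(1-p_i/s_i)\,du_i$, the measure is
\begin{equation}
\int d^3\ell_1\,d^3\ell_2\,\delta(\vl_1\cdot\vl_2)\,(\cdots)
=2\pi^2\int du_1\,du_2\left\langle\Big(1-\frac{p_1}{s_1}\Big)\Big(1-\frac{p_2}{s_2}\Big)(\cdots)\right\rangle .
\end{equation}
The brackets denote the average over the orientations of the orthonormal pair $(\hat{\vl}_1,\hat{\vl}_2)$.

Only terms even in both $p_1$ and $p_2$ survive this average, and the square roots disappear from them:
\begin{equation}
\left\langle\Big(1-\frac{p_1}{s_1}\Big)\Big(1-\frac{p_2}{s_2}\Big)(p_1s_1-p_2s_2)^2\right\rangle
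=\left\langle p_1^2u_1+p_2^2u_2+(p_1^2-p_2^2)^2\right\rangle
=\frac{p^2}{3}(u_1+u_2)+\frac{4p^4}{15}.
\end{equation}
The triangle has area $\Delta^2/2$, and the mean value of $u_1+u_2$ on it is $4\Delta/3$. Collecting the factors,
\begin{equation}
\Gamma=\frac{\pi m^*}{m^2\rho^2}\,\frac{2\pi^2}{(2\pi)^6}\,\frac29\,p^2\Delta^2\left(\Delta+\frac35p^2\right).
\end{equation}
With $k_F^6=36\pi^4x^2\rho^2$, this is
\begin{equation}
\Gamma(p)=\frac\pi4\,\frac{m^*}{m^2}\,x^2p^2\left(1-\frac{p^2}{k_F^2}\right)^2\left(1-\frac25\frac{p^2}{k_F^2}\right),
\label{Gamma}
\end{equation}
up to relative corrections of order $k_F^2$. The width vanishes at $p=0$ because of supersymmetry, and at $p=k_F$ because of the Pauli principle. Its small-$p$ limit gives ${\rm Im}\,\alpha=-(\pi/4)(m^*/m)x^2$.

A damping proportional to $p^2$ thus exists at zero temperature even when the Hamiltonian is exactly supersymmetric. The mechanism is analogous to the one that damps spin waves in a polarized Fermi liquid~\cite{JeonMullin,Mineev}.

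\subsubsection{Energy shift, for $p\to0$}

At small $p$ we may set $\vl_i=\vk_i$ and $\vk_3=\vk_1+\vk_2$ in Eq.~(\ref{T}). Let $\vartheta$ be the angle between $\vk_1$ and $\vk_2$. In the plane of these two vectors, $[P(\vk_1)-P(\vk_2)]^2$ is $\sin^2\vartheta$ times the identity. Averaging over the direction of $\vp$ gives $T^2\to p^2k_3^2\sin^2\vartheta/(3m^2\rho^2)$. Measuring the loop momenta in units of $k_F$, we get
\begin{equation}
{\rm Re}\,\Sigma_2\simeq\frac{p^2}{2m}\,\frac{m^*}{3m}\,x^2\,I,\qquad
I=\left(\frac{3}{4\pi}\right)^2{\rm P}\!\!\int d^3k_1\,d^3k_2\,\frac{k_3^2\sin^2\vartheta}{\vk_1\cdot\vk_2}\,\mathcal N .
\label{I}
\end{equation}
By the symmetry $1\leftrightarrow2$ we can replace $\mathcal N$ by $n_1n_2+n_3(1-2n_1)$. We call the two contributions $I_a$ and $I_b$.

In $I_a$, write $k_3^2=k_1^2+k_2^2+2\vk_1\cdot\vk_2$. The part containing $k_1^2+k_2^2$ is odd under $\vk_2\to-\vk_2$. The rest gives $I_a=2\langle\sin^2\vartheta\rangle=4/3$.

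In $I_b$, use $\vk_1$ and $\vk_3$ as variables, with $\xi=k_1/k_3$ and $z=\hat{\vk}_1\cdot\hat{\vk}_3$. The angular integral is done by partial fractions:
\begin{equation}
{\rm P}\!\!\int_{-1}^1\frac{(1-z^2)\,dz}{\xi(z-\xi)(1+\xi^2-2\xi z)}=\frac{h(\xi)}{\xi^2},\qquad
h(\xi)=1-\frac{1+\xi^2}{2\xi}\ln\left|\frac{1+\xi}{1-\xi}\right| .
\end{equation}
This function obeys $h(1/\xi)=h(\xi)$ and falls as $\xi^{-2}$, so the loop converges and needs no counterterm. Integrating over $k_3$, and mapping $\xi>1$ onto $\xi<1$, we find
\begin{equation}
I_b=\frac92\int_0^1dk_3\,k_3^5\int_0^\infty d\xi\,h(\xi)\left[1-2\Theta(1-\xi k_3)\right]
=\frac34\int_0^1d\xi\,h(\xi)\left(\xi^{-2}-1-2\xi^4\right).
\end{equation}
For $\xi<1$ one has $h=-\sum_{j\ge1}[(2j-1)^{-1}+(2j+1)^{-1}]\,\xi^{2j}$, and both of the resulting sums telescope:
\begin{align}
\int_0^1d\xi\,h\,(\xi^{-2}-1)&=-\sum_{j\ge1}\left[\frac1{(2j-1)^2}-\frac1{(2j+1)^2}\right]=-1,\\
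\int_0^1d\xi\,h\,\xi^4&=-\frac16\left(1+\frac13+\frac15\right)-\frac14\left(\frac13+\frac15\right)=-\frac7{18}.
\end{align}
Hence $I_b=-1/6$ and $I=7/6$. Equation~(\ref{I}) then adds $(7/18)(m^*/m)x^2$ to $\alpha$, which completes the derivation of Eq.~(\ref{main}).

\subsection{Comparison with the dilute gas}
\label{dilute}

When $\rho a^3\ll1$ and $x\ll1$, the input of the effective theory can be checked against Bogoliubov theory. Let $\epsilon_k=k^2/2m$, and let $\omega_\ell=[\epsilon_\ell(\epsilon_\ell+2U\rho)]^{1/2}$ be the phonon energy. The one-loop self-energy of the fermion is, on shell,
\begin{equation}
\Sigma_B(p)=U^2\rho\int_\vk\frac{\epsilon_\ell}{\omega_\ell}
\left[\frac{1-n_\vk}{\epsilon_p-\epsilon_k-\omega_\ell}+\frac{n_\vk}{\epsilon_p-\epsilon_k+\omega_\ell}\right].
\end{equation}
The part independent of $n_\vk$ is the self-energy of a single impurity. It gives the known result $m^*/m=1+(64/45\sqrt\pi)\sqrt{\rho a^3}$~\cite{Ardila}.

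The coefficient of $n_\vk$ is
\begin{equation}
D=\frac{2U^2\rho\,\epsilon_\ell}{\omega_\ell^2-(\epsilon_p-\epsilon_k)^2}
=U\left[1+\frac{w-\vp\cdot\vk}{mU\rho}\right]^{-1},
\label{D}
\end{equation}
where we used Eq.~(\ref{w}). At $p=0$ it contributes $U\rho_f$. This cancels the mean-field shift $U\rho_b-\mu_b=-U\rho_f$, and puts the pole at $\bar\omega=0$. Expanding, we get
\begin{equation}
D-U=-\frac{w-\vp\cdot\vk}{m\rho}+\frac{(w-\vp\cdot\vk)^2}{m^2U\rho^2}+\cdots .
\label{Dexp}
\end{equation}
The term linear in $\vp\cdot\vk$ averages to zero. What remains is the integrand of Eq.~(\ref{S1}), with $m^*=m$, $g=2/m$, $mc^2=U\rho$ and $\lambda=0$. In particular $W=U\rho$.

The scattering amplitude can be checked too. The direct amplitude for $\vp\to\vk_1$ is $-D$. In the variables of Eq.~(\ref{Ton}), $w-\vp\cdot\vk_1=-p_1s_1$, so that $-D\simeq-U-p_1s_1/m\rho$. Subtracting the exchanged term reproduces Eq.~(\ref{Ton}).

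The expansion (\ref{Dexp}) requires only $pk_F\ll mU\rho$. At one loop, the first three terms of Eq.~(\ref{main}) therefore hold for any value of $\eF/U\rho$, including the regime $\eF\gg U\rho$ of Ref.~\cite{BHS}:
\begin{equation}
\alpha_{\text{1-loop}}=1-\frac{64}{45\sqrt\pi}\sqrt{\rho a^3}-\frac43\,x+\frac45\,x\,\frac{\eF}{U\rho}.
\end{equation}
The difference $2x/3$ from Eq.~(\ref{RPA}) arises because the RPA replaces the Bogoliubov modes by mean-field bosons. As argued in Ref.~\cite{BHS}, this replacement does not affect the term of order $1/U$. It does affect the term of order $U^0$.

\section{Phenomenological consequences}
\label{pheno}

\subsection{Fermion spectrum}

The weight of the Goldstino in the fermion spectrum can be found at any $x$ and any coupling, by a projection argument of the kind introduced by Mazur~\cite{Mazur}. We take the equilibrium state with $\langle b\rangle=\sqrt{\rho_0}$, where $\rho_0$ is the condensate density. For fermionic operators in a volume $\Omega$, define
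\begin{equation}
(B,C)=\frac1\Omega\,\langle\{B,C^\dagger\}\rangle .
\end{equation}
This form is nonnegative, and the map $B\mapsto[B,H_G]$ is symmetric with respect to it. The spectral measure of $F=\int d^3r\,f$ under this map is $\sigma_S(\omega,\mathbf 0)\,d\omega/2\pi$.

The supercharge is an eigenvector with eigenvalue $-\Delta\mu$. Moreover $(Q,Q)=\rho$, and $(F,Q)=\sqrt{\rho_0}$ because $\{f,Q^\dagger\}=b$. Projecting $F$ on $Q$ shows that $\sigma_S(\omega,\mathbf 0)$ contains a term $2\pi Z_S\delta(\bar\omega)$, with $Z_S\ge|(F,Q)|^2/(Q,Q)$. Equality holds unless there is a second conserved charge with the quantum numbers of a fermion. In the absence of such a charge,
\begin{equation}
Z_S=\frac{\rho_0}{\rho}.
\end{equation}
The RPA value $1-x$ is recovered when the depletion of the condensate is neglected.

In the effective theory, the relation $\delta f=\eta b$ gives $f=\sqrt{\rho_0/\rho}\;e^{i\theta}\psi$, up to terms with derivatives. For $0<p<k_F$, the peak observed in photoemission~\cite{Stewart} is then
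\begin{equation}
\sigma_S(\omega,\vp)\simeq\frac{\rho_0}{\rho}\,\frac{\Gamma(p)}{[\bar\omega-E(p)]^2+\Gamma(p)^2/4},
\end{equation}
with $E$ and $\Gamma$ given by Eqs.~(\ref{E}) and (\ref{Gamma}), and corrections of order $k_F^2$ to the weight.

Two features lend themselves to a test. At fixed total density, the initial slope $\partial\alpha/\partial x$ is $-4/3$ whatever the interaction. Also, the ratio $\Gamma/2E$ tends at small $p$ to $(\pi/4)(m^*x/m)^2$, so the Goldstino remains a sharp mode in a strongly interacting liquid.

\subsection{Fermion distribution}

The Goldstino is the bottom of a single band, which joins the Landau quasiparticles at the Fermi surface. The condensate does not break the conservation of fermion number, and Luttinger's theorem keeps this surface at $k_F$~\cite{Powell}. The momentum distribution of the fermionic atoms jumps there by $\rho_0/\rho+O(k_F^2)$. From Eq.~(\ref{E}),
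\begin{equation}
\Delta\mu=E(k_F)=E_0(k_F)-\frac{xk_F^2}{3m}+O(k_F^7).
\end{equation}
In Ref.~\cite{BHS}, the mean-field value $\Delta\mu=\eF-U\rho_f$ combined with the RPA pole makes the Fermi surface shrink as $U$ grows. This does not happen in the regime studied here, where the term $-U\rho_f$ is cancelled by phonon exchange, as seen below Eq.~(\ref{D}).

Strictly speaking, the jump is rounded by pairing, as in other polarized mixtures~\cite{Efremov}. For opposite momenta on the Fermi surface, deflected by an angle $\gamma$, Eq.~(\ref{Heff}) gives the potential $-k_F^2(1+\cos\gamma)/2m\rho$. Its $p$-wave component is $-k_F^2/6m\rho$, and the density of states is $m^*k_F/2\pi^2$. The gap is therefore proportional to $\exp(-2m/m^*x)$, and does not affect the expansion in powers of $x$.

\section{Conclusions and outlook}
\label{concl}

At low fermion concentration, the Goldstino of a supersymmetric mixture with a BEC can be described at any interaction strength. The symmetries reduce the problem to the Hamiltonian (\ref{Heff}), whose coupling is fixed by the mass density. We obtained from it the dispersion coefficient through order $x^2$, and the leading energy shift and width at all momenta inside the Fermi sea. The term of order $x$ is a pure number, and the term of order $x^2$ depends only on $m^*/m$. The intermediate term, of order $x^{5/3}$, contains one constant $\lambda$ that symmetry leaves undetermined. We computed it only in the dilute limit.

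The expansion requires $m^*x/m\ll1$, a Fermi velocity small compared with $c$, and a Fermi wavelength long compared with the microscopic lengths of the liquid. In a dilute gas this means $\eF\ll U\rho$. The one-loop terms extend beyond this range, as shown in Sec.~\ref{dilute}, but we make no such claim for the term of order $x^2$, since direct phonon emission opens when the Fermi velocity exceeds $c$. Strong coupling with comparable densities of the two species remains an open problem.

The term $-4x/3$ depends on the occupation numbers only through $\rho_f$, which suggests that it persists at temperatures of order $\eF$. It would be useful to establish this, and to add the small differences of masses and couplings that are present in real isotopic mixtures.

\appendix*
\section{Phonon loops}

In Sec.~\ref{eft} the phonon was treated as instantaneous. Here we estimate what this leaves out. Write the $\psi$ propagator as
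\begin{equation}
\frac{i}{\bar\omega-k^2/2m^*+i0}-2\pi\,n_\vk\,\delta\!\left(\bar\omega-\frac{k^2}{2m^*}\right).
\end{equation}
Diagrams containing only the first term build up $E_0(p)$, which we keep exactly. Each insertion of the second term puts a line on shell and brings a factor $k_F^3$. It multiplies a forward amplitude for fermions in the pure Bose liquid. An amplitude of order $k^d$ with one insertion thus contributes to $\alpha$ at order $k_F^{d+1}$.

A phonon emitted between two on-shell lines has a frequency at most $(k_F/m^*)\ell\ll c\ell$, so its propagator can be expanded in the frequency, as we have done. A phonon can propagate only inside a loop of the amplitude. We separate the regions of the loop integral in the standard way~\cite{Beneke}. Momenta at the microscopic scale are included in the constants of Eq.~(\ref{L}), and momenta $k$ with frequencies $k^2/m^*$ were treated in the main text. Two regions remain.

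In the first, the loop has momentum $k$ and frequency $ck$. Then $\partial_t\sim\nabla\sim k$, and the quadratic terms of the Lagrangian, of order $k^4$, fix the scalings $\theta\sim k$ and $\chi\sim k^{3/2}$. Consequently $\partial_\mu\theta\sim\delta n\sim k^2$ and $A_\mu\sim k^4$. Relative to the quadratic terms, a vertex of Eq.~(\ref{L}) with $r$ legs is suppressed by at least $k^{2(r-2)}$. Adding a loop raises $\sum(r-2)$ by two, and so costs a factor $k^4$. The two-fermion amplitude is of order $k^2$ at tree level, and is corrected at order $k^6$, possibly with a logarithm. The contribution to $\alpha$ is at most of order $k_F^7\ln k_F$. It is real, because the available energy is much smaller than $ck$.

In the second region, the phonon has a frequency of order $k^2/m^*$ and a momentum of order $k^2/m^*c$. Its amplitude scales as its momentum, so that $\nabla\theta\sim k^4$. The leading vertex $\nabla\theta\cdot\vj/m$ is then smaller than the kinetic energy of the fermion by a factor $k^3$, and each loop costs $k^6$. This region, which includes the emission of real phonons during a collision, contributes to $\alpha$ at most at order $k_F^9$, up to logarithms.

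Both contributions lie within the error quoted in Eq.~(\ref{main}). So do the terms with $\nu\ge7$ in Eq.~(\ref{count}).

\end{document}
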